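\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{Knot adjacency and companion tori: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalfagianni and Lin proved that a non-trivial satellite knot which is
$n$-adjacent to the unknot is $n$-adjacent to the unknot inside each of its
companion solid tori. We give a simpler proof. Gluing together the two halves
of the Conway sphere around a crossing turns the crossing change into a Dehn
filling, and an Euler characteristic count then moves the companion torus off
the crossing. The argument is the same for every order of twisting, genus and
winding number, and it does not assume the case of a single crossing.
\end{abstract}

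\maketitle

\section{Introduction}

The $n$-trivial knots of Gussarov and Ohyama (\cite{Gu}, \cite{Oh}) arise in
the theory of finite type invariants. Adjacency to the unknot is a stronger
property, in which each of the $n$ modifications twists just two strands. For
a satellite knot, can all these twists be kept away from a companion torus?
Kalfagianni and Lin \cite{KL} showed that they can. Their proof starts from
the case of one crossing, for which it quotes theorems of
Scharlemann--Thompson \cite{ST1} and Lackenby \cite{La} and, in genus one, a
plumbing theorem (\cite{ST2}, \cite{Ka}). It then shows that the winding number
is zero, puts all the crossings on a minimal genus Seifert surface, and moves
them along that surface into the solid torus. We give a proof that needs none
of these steps. Apart from classical facts it quotes only two general results
on Dehn filling from Gabai's paper \cite{Ga}, on which the earlier proof also
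depends.

A \emph{crossing disc} for a knot $K\subset S^3$ is a disc $D$ whose interior
meets $K$ transversely in two points of opposite sign. Its boundary is a
\emph{crossing circle}. A \emph{generalized crossing change of order $q$}
gives $q$ full twists to the strands passing through $D$. Equivalently, it is
$1/q$-surgery on $\partial D$.

\begin{defi}
An \emph{$n$-trivializer} of $K$ is a family of disjoint crossing discs
$D_1,\dots,D_n$, with orders $q_1,\dots,q_n$, such that twisting along any
non-empty subfamily produces the unknot. If one exists, $K$ is
\emph{$n$-adjacent to the unknot}. If $K$ and the discs lie in a solid torus
$V$, and each of the resulting knots bounds a disc in $V$, then $K$ is
\emph{$n$-adjacent to the unknot in $V$}.
\end{defi}

A \emph{companion solid torus} of $K$ is a knotted solid torus $V$ containing
$K$ in its interior, such that $K$ meets every meridian disc of $V$ and is not
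a core of $V$. A knot that has one is a \emph{non-trivial satellite}.

\begin{theo}[\cite{KL}]\label{main}
Let $V$ be any companion solid torus of a non-trivial satellite knot $K$, and
let $n>0$. Then $K$ is $n$-adjacent to the unknot if and only if it is
$n$-adjacent to the unknot in $V$.
\end{theo}

A \emph{model} of $K$ is its image under a homeomorphism from $V$ to the
standard solid torus. Transporting the crossing discs gives the following.

\begin{corol}[\cite{KL}]
A non-trivial satellite is $n$-adjacent to the unknot if and only if any model
of it is $n$-adjacent to the unknot in the standard solid torus.
\end{corol}

Here is the idea. Suppose that $\partial V$ passes $m>0$ times between the two
strands of a crossing of order $q$, with $m$ minimal. Remove a ball around the
crossing and glue the two halves of its boundary to each other. The crossing
change becomes a Dehn filling along a curve $b$, and the punctured torus closes
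up to a surface $F$ with
\[
-\chi(F)=(2|q|+1)m,\qquad |\partial F\cap b|=4|q|m .
\]
Gabai's hierarchy forces $-\chi(F)\ge|\partial F\cap b|$, which is impossible.
Further crossings are handled by induction, because changing one crossing
splits the knot from all the other crossing circles.

Several ingredients have earlier sources. The inequality just used
(Lemma~\ref{count}) is a form of Lackenby's theorem \cite{La}, and we prove it
by Scharlemann's index argument \cite[Section 7]{Sc2}. The splitting property
(Lemma~\ref{split}) follows the use of Gabai's theorem in \cite{HL} and
\cite{KL2}, and is related to the Brunnian graphs of \cite{AK}. Along the way
we reprove Scharlemann's theorem that unknotting number one knots are prime
\cite{Sc1}. Our count agrees with Kobayashi's bound for meridional surfaces
\cite{Ko}. Taylor \cite{Ta} obtains an inequality of the same kind for
$2$-handle additions by developing a theory of band-taut hierarchies, which the
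gluing lets us avoid. The glued manifold is of the kind that Gabai used for
band sums \cite{Ga2}. The step that we have not found in the literature is to
close up the punctured torus inside it.

Section 2 states Gabai's results and draws two consequences from them.
Section 3 carries out the gluing. Section 4 proves Theorem~\ref{main}.

\section{Preliminaries}

In this section $M$ is a compact, connected, oriented, irreducible $3$-manifold
bounded by at least two tori, and $P$ is one of these tori. We write $M(b)$ for
the Dehn filling along a slope $b\subset P$. ``Norm'' means Thurston norm, and
a surface is \emph{taut} if it is incompressible and norm minimizing.

\begin{theo}[{\cite[Corollary 2.4]{Ga}}]\label{gabai1}
A norm minimizing surface in $M$ that is disjoint from $P$ remains norm
minimizing in $M(b)$ for all slopes $b$ but at most one.
\end{theo}

\begin{lem}\label{split}
Let $C_1,\dots,C_r$ bound disjoint crossing discs for a knot $U$, with given
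orders. If twisting along every subfamily, including the empty one, produces
the unknot, then $U$ bounds a disc disjoint from $C_1\cup\dots\cup C_r$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Let $Y$ be the exterior of
$U\cup C_1\cup\dots\cup C_r$ and suppose that it is irreducible. A Seifert
surface for $U$ of least genus in $Y$ is then norm minimizing and is not a
disc. Fill in $C_r$, either trivially or so as to perform its twist. By
induction, in both fillings the class of this surface is represented by a
disc. This contradicts Theorem~\ref{gabai1}.

So some of the $C_i$ lie in a ball disjoint from $U$ and from the other
circles. By induction $U$ bounds a disc missing those other circles, and we
push this disc off the ball.
\end{proof}

We regard the sutures of a sutured manifold $X$ as curves $s$ that divide
$\partial X$ into $\partial_+X$ and $\partial_-X$. Gabai's toral sutures are
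counted as part of $\partial_+X$. To \emph{decompose} $X$ along a transversely
oriented surface $S$ is to cut along $S$ and add one copy of $S$ to
$\partial_+$ and the other to $\partial_-$. As usual, no component of
$\partial S$ may bound a disc in $\partial_\pm X$, and no component of $S$ may
be a disc with boundary in $\partial_\pm X$.

\begin{defi}
Give $M$ the empty set of sutures. A slope $b\subset P$ is \emph{degenerate} if
there is a sequence of decompositions
$M=M_0\rightsquigarrow M_1\rightsquigarrow\dots\rightsquigarrow M_k$,
along surfaces disjoint from $P$, such that:
\begin{itemize}
\item each $M_i$ is irreducible and $\partial_\pm M_i$ is incompressible;
\item the component of $M_k$ containing $P$ is a collar $P\times I$, whose
other boundary torus carries a non-empty set of sutures of slope $b$.
\end{itemize}
\end{defi}

The next statement is Theorem 1.8 of \cite{Ga} together with the hierarchy
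built in its proof; see also \cite[Section 2]{Ni}. Our hypothesis on tori
implies Gabai's condition that $M$ be $S_P$-atoroidal.

\begin{theo}[Gabai]\label{gabai2}
Suppose that every torus which cobounds a submanifold of $M$ with $P$ is
parallel to $P$. Let $S$ be a taut surface, disjoint from $P$, that represents
a non-zero class in $H_2(M,\partial M\setminus P)$. Then there is a degenerate
slope $b_0$ such that, for every $b\ne b_0$, the manifold $M(b)$ is irreducible
and $S$ is taut in it.
\end{theo}

Let $F\subset M$ be a properly embedded surface, possibly one-sided, transverse
to a curve $b\subset P$. A \emph{$b$-disc} for $F$ is a disc, with interior
disjoint from $F\cup\partial M$, whose boundary is either an essential curve in
$F$, or the union of an arc in $F$ and an arc of $b$ joining consecutive points
of $b\cap\partial F$.

\begin{lem}\label{count}
If $b$ has degenerate slope, $F$ is connected, and
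$0\le-\chi(F)<|\partial F\cap b|$, then $F$ has a $b$-disc.
\end{lem}

\begin{proof}
For a properly embedded surface $G\subset M_i$ transverse to the sutures $s$,
put $\iota(G)=\frac12|\partial G\cap s|-\chi(G)$. Let $x(G)$ be the sum of
$\max(0,\iota)$ over the components of $G$. Let $\ell(G)$ be the least number
of points in which $G$ meets an interior curve of $M_i$ isotopic to $b$. We
show by downward induction on $i$ that $\ell(G)\le x(G)$.

The following moves do not increase $x$ and do not decrease $\ell$, so we may
use them freely:
\begin{itemize}
\item isotopy fixing $\partial G\cap s$;
\item surgery or boundary surgery along a disc missing $s$;
\item deletion of a sphere or of a boundary parallel disc.
\end{itemize}
For $\ell$, note that a surgery is undone by adding a thin tube or half-tube,
which a curve can avoid, and that a curve can be pushed out of a ball.

For $i=k$, delete all spheres and discs in $P\times I$. The remaining
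components there have $\chi\le0$. Since $P\times I$ has at least two sutures,
one of them meets $\partial G$ at most $x(G)$ times. That suture is isotopic
to $b$, so $\ell(G)\le x(G)$.

Now let $M_{i+1}$ be obtained by decomposing $M_i$ along $S$. Use the moves to
minimize first $|\partial G\cap\partial S|$ and then $|G\cap S|$. We may then
assume that:
\begin{itemize}
\item[(a)] no circle of $G\cap S$ bounds a disc in $S$;
\item[(b)] no arc of $G\cap S$ cuts off from $S$ a disc missing $s$;
\item[(c)] $\partial G$ and $\partial S$ form no bigon in
$\partial M_i\setminus s$;
\item[(d)] no component of $G$ is a sphere or a disc missing $s$.
\end{itemize}
Let $G'\subset M_{i+1}$ be $G$ cut along $S$. Each arc of $G\cap S$ adds $1$ to
$\chi$ and creates two intersections with the new sutures. Hence
$\iota(G')=\iota(G)=x(G)$.

A component of $G'$ with $\iota<0$ would be a disc missing the sutures. Its
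boundary would bound a disc $E$ in $\partial_\pm M_{i+1}$. The curves
$\partial S$ divide $E$ into pieces of $S$ and pieces of $\partial M_i$, and by
our convention on $S$ they meet $E$ only in arcs. An outermost arc would
contradict (b) or (c). If there is no arc, $E$ contradicts (a) or (d). So no
such component exists, and
\[
\ell(G)\le\ell(G')\le x(G')=\iota(G')=x(G).
\]

Finally take $G=F$ in $M_0$. We obtain an annulus joining $b$ to a curve that
meets $F$ in at most $-\chi(F)<|\partial F\cap b|$ points. Some arc of its
intersection with $F$ therefore has both ends on $b$. An outermost such arc
cuts off a disc whose interior meets $F$ only in circles. Remove the circles
that are inessential in $F$ by exchanging discs. Then either this disc or an
innermost subdisc is a $b$-disc.
\end{proof}

\section{Gluing along a Conway sphere}

Throughout this section $K$ is a non-trivial satellite with an $n$-trivializer
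$D_1,\dots,D_n$. Put $L_i=\partial D_i$ and $L'=L_1\cup\dots\cup L_{n-1}$. Let
$K'$ be the unknot obtained by twisting along $D_n$, and let $q\neq0$ be the
order of this twist. Choose an arc $\alpha\subset D_n$ joining the two points
of $K\cap D_n$, and a thin ball $B$ around $\alpha$. After shrinking $D_n$ to
$D_n\cap B$, the knots $K$ and $K'$ differ only in $B$.

\subsection{The glued manifold}

Let $N$ be the exterior of $K\cup B\cup L'$. Its boundary consists of a
four-holed sphere $\Sigma\subset\partial B$, two tubes along the arcs of
$K\setminus B$, and tori around $L'$. Let $a\subset\Sigma$ bound a disc in $B$
that crosses $\alpha$ once and separates the strands of $K\cap B$. Applying $q$
Dehn twists along $L_n$ to $a$ gives a curve $b$ that bounds a disc separating
the strands of $K'\cap B$. Since $a$ meets $L_n$ twice, in minimal position
\[
|a\cap b|=4|q| .
\]

The complement in $\Sigma$ of an annulus around $b$ consists of two pairs of
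pants $R_+$ and $R_-$. Each tube joins $R_+$ to $R_-$, because $K'$ is
connected. Glue $R_+$ to $R_-$ by an orientation reversing homeomorphism that
closes up each of the two tubes, and the annulus around $b$, into a torus. Let
$M$ be the resulting manifold, $R\subset M$ the image of $R_\pm$, and $P$ the
boundary torus containing $b$. We record three properties.

\begin{itemize}
\item[(1)] \emph{The three curves of $\partial R$ are pairwise linearly
independent in $H_1(M)$. In particular $R$ is incompressible.} They represent
$\mu_1$, $\mu_2$ and $\mu_1\pm\mu_2$, where $\mu_1,\mu_2$ are the meridians of
the tubes. These meridians are independent in $H_1(N)$, and the gluing
identifies each with itself.

\item[(2)] \emph{$M$ is irreducible.} No $L_i$ lies in a ball disjoint from
$K$, since twisting along $L_i$ changes the knot type. So $N$ is irreducible,
and (1) gives the claim.

\item[(3)] \emph{$M(b)$ embeds in $S^3$. It is $T^2\times I$ if $n=1$, and it
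is reducible if $n>1$.} Attaching a $2$-handle to $N$ along $b$ gives the
exterior of $K'\cup L'$ and caps off $R_\pm$ to meridional annuli of $K'$. The
exterior of the unknot $K'$ is a product between these annuli, so gluing them
gives $T^2\times I$. Thus $M(b)$ is the exterior of $L'$ in $T^2\times I$. By
Lemma~\ref{split}, applied to $K'$, the link $L'$ lies in a ball there.
\end{itemize}

\begin{lem}\label{degenerate}
The slope of $b$ is degenerate.
\end{lem}

\begin{proof}
Suppose first that Theorem~\ref{gabai2} applies to $M$. Since $M$ has at least
three boundary tori, $H_2(M,\partial M\setminus P)\ne0$, so a surface $S$ as in
that theorem exists. Assume that $b\ne b_0$. By (3), $n=1$ and
$M(b)=T^2\times I$, and a non-separating component of $S$ is a vertical
annulus. The complement of this annulus is a solid torus containing the filling
solid torus. Its boundary is parallel to $P$ by hypothesis, so $M$ is the
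product of a pair of pants and a circle. The incompressible, non-separating
surface $R$ has $\chi<0$, so it is a fibre of a fibration of $M$ over the
circle \cite[Theorem VI.34]{Ja}. Hence $N=R\times I$, the tangle
$K\setminus B$ is trivial, and $K$ has bridge number at most two. But a
non-trivial satellite has bridge number at least three \cite{Sch}. Thus
$b=b_0$.

Otherwise some torus $P'$, not parallel to $P$, cobounds a submanifold $H$ with
$P$. It is incompressible, since compressing it would give a sphere separating
components of $\partial M$. So we may assume that the curves of $R\cap P'$ are
essential in both surfaces. They are parallel in $P'$, so by (1) they are all
parallel in $R$ to a single boundary curve. This curve is $R\cap P$, because
$P'$ separates $P$ from the rest of $\partial M$. Hence $H$ contains an annulus
joining $b$ to $P'$.

A regular neighbourhood in $H$ of the union of $P$ and this annulus is a collar
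$C\cong P\times I$. Its frontier is an annulus $A$ of slope $b$. Let $X$ be the
closure of $H\setminus C$. Attaching a $2$-handle to $X$ along $A$ gives a
submanifold of $M(b)$ bounded by a sphere, which is a ball by (3). So $X$ is a
knot exterior with meridional annulus $A$. The knot is non-trivial, since $H$
is not a collar, so $\partial X$ is incompressible in $X$.

Decompose $M$ along $P'$, oriented so that $\partial H=\partial_+H$. Then
decompose along $A$, oriented so that $\partial X=\partial_+X$. The collar $C$
acquires two sutures of slope $b$, as required.
\end{proof}

\subsection{Moving a surface off the crossing}

A \emph{decomposing sphere} for $K$ is a sphere that meets $K$ in two points
and has a knotted arc on each side.

\begin{lem}\label{reduce}
Let $T$ be a companion torus or a decomposing sphere for $K$. Suppose that $T$
misses $L'$ and meets the interior of $\alpha$ transversely in $m>0$ points.
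Then one of the following holds.
\begin{itemize}
\item[(i)] An isotopy of $S^3$ preserving $K$ carries $T$ to a surface that
misses $L'$ and meets $\alpha$ in fewer points.
\item[(ii)] There is a disc $E$, with $E\cap T=\partial E$, that meets $K$ once
and meets $\alpha$ in a subarc running from $K$ to $T$.
\end{itemize}
\end{lem}

\begin{proof}
Take $B$ so thin that $T\cap B$ consists of $m$ discs transverse to $\alpha$.
The surface $Q=T\cap N$ has $\chi(Q)=-m$, and it meets $\Sigma$ in $m$ copies
of $a$. These cross each of $R_\pm$ in $2|q|m$ essential arcs with ends next to
$b$. A pair of pants contains only one isotopy class of essential arc with both
ends on a given boundary curve. So we can choose the gluing to match the arcs
in $R_+$ with those in $R_-$. Then $Q$ closes up to a surface $F\subset M$ with
\[
-\chi(F)=m+2|q|m<4|q|m=|\partial F\cap b| .
\]
By Lemmas~\ref{count} and~\ref{degenerate}, $F$ has a $b$-disc $E_0$.

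We next find such a disc in $N$. (As $F$ may be one-sided, we perform the
following surgeries in $M$ cut open along $F$.) Circles of $E_0\cap R$ can be
removed, since $R$ is incompressible. If an arc of $E_0\cap R$ is parallel in
$R\setminus F$ to an arc of $F\cap R$, surger $E_0$ along an outermost such
parallelism. One of the two resulting discs is a $b$-disc, and it has fewer
intersections with $R$. Now $F$ cuts $R$ into rectangles and two annuli, so
every remaining arc of $E_0\cap R$ is parallel in $R\setminus F$ to an arc of
$R\cap P$. If any arc remains, replace $E_0$ by an outermost subdisc that
misses $b$, and slide its arc in $R_\pm$ onto $b$. In all cases we obtain a
$b$-disc $E_0$ for $Q$ in $N$. There are three possibilities.

If $\partial E_0$ is an essential curve in $Q$, it bounds a disc in
$T\setminus K$, because $T\setminus K$ is incompressible in $S^3\setminus K$.
That disc meets $\alpha$. Replacing it by $E_0$ gives (i), since
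$S^3\setminus K$ is irreducible.

If the arc $E_0\cap b$ spans an annulus between two adjacent copies of $a$, it
is parallel in $B$ to a subarc of $\alpha$. Pushing $T$ across $E_0$ and this
parallelism removes two points of $T\cap\alpha$, and again gives (i).

Otherwise $E_0\cap b$ lies in one of the two end regions of
$\Sigma\setminus\partial Q$. As $a$ and $b$ are in minimal position, this arc
separates the two ends of a strand of $K\cap B$. Together with an arc in the
nearest disc of $T\cap B$, it therefore bounds a disc in $B$ that meets this
strand once and contains an end segment of $\alpha$. Adding this disc to $E_0$
gives (ii).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Adjacency in $V$ clearly implies adjacency in $S^3$. For the converse, let
$D_1,\dots,D_n$ be an $n$-trivializer of $K$. Every non-empty subfamily is
again a trivializer, so Section 3 applies to it.

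\smallskip
\noindent\emph{Claim 1. The knot $K$ is prime.}
Use the single disc $D_n$, so that $L'$ is empty. If $K$ is composite, choose a
decomposing sphere $T$ with $m=|T\cap\alpha|$ minimal. If $m=0$, the twist
leaves the knotted arc on one side of $T$ intact, which is impossible as $K'$
is the unknot. So $m>0$, and Lemma~\ref{reduce} provides a disc $E$ as in (ii).
It cuts one of the balls bounded by $T$ into two balls, at least one of which
contains a knotted arc. Shrink that ball slightly. Its boundary is a
decomposing sphere meeting $\alpha$ in at most $m-1$ points, a contradiction.

\smallskip
From now on $T$ denotes a torus isotopic to $\partial V$ in $S^3\setminus K$.
Claim 1 has the following consequence.
\begin{itemize}
\item[$(*)$] No disc $E$ with $E\cap T=\partial E$ meets $K$ exactly once.
\end{itemize}
Indeed, $\partial E$ would be essential in $T$, since no sphere meets $K$
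exactly once. So $E$ would be a meridian disc of the companion solid torus. As
$K$ is not a core, $K$ would be composite.

\smallskip
\noindent\emph{Claim 2. We can choose $T$ to miss $L_1\cup\dots\cup L_n$.}
By induction on $n$, some $T$ misses $L'$. Among these, take one that meets
$\alpha$ minimally. By Lemma~\ref{reduce} and $(*)$, it misses $\alpha$. It
then misses $L_n$ after $D_n$ is shrunk towards $\alpha$. This shrinking is an
isotopy of $L_n$ in the complement of $K\cup L'$, so the claim follows.

\smallskip
Now $T$ meets the discs $D_i$ in circles. An innermost one bounds a subdisc
$E\subset D_i$, which by $(*)$ meets $K$ in no points or in two. In the first
case $\partial E$ bounds a disc in $T$; we replace that disc by $E$ and push it
off $D_i$. In the second case we replace $D_i$ by a slightly smaller copy of
$E$, which defines the same crossing change. Either step reduces the number of
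circles and keeps $T$ off the crossing circles. So we may assume that $T$
misses every $D_i$. An isotopy fixing $K$ carries $T$ back to $\partial V$, and
since each $D_i$ meets $K$, it carries all the discs into $V$.

Twisting along any non-empty subfamily now produces an unknot $U\subset V$.
The torus $\partial V$ compresses in $S^3\setminus U$, and it does not compress
outside $V$ because $V$ is knotted. Hence $U$ misses a meridian disc of $V$. It
therefore lies in a ball in $V$, and bounds a disc in that ball. Thus $K$ is
$n$-adjacent to the unknot in $V$.
\end{proof}

\end{document}
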